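\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\ceq}{\coloneqq}
\newcommand{\qn}[1]{[#1]_q}
\newcommand{\qbin}[2]{\genfrac{(}{)}{0pt}{}{#1}{#2}_{\!q}}
\newcommand{\tm}{\mathsf{T}}
\newcommand{\fm}{\mathsf{F}}
\newcommand{\pmx}{\mathsf{P}}
\newcommand{\qm}{\mathsf{Q}}
\newcommand{\sm}{\mathsf{S}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\diag}{diag}
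\DeclareMathOperator{\res}{res}

\begin{document}

\title[Carlitz and Abel--Rothe matrices]{Trees, forests, and total positivity:\\ Carlitz matrices and Abel--Rothe matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilmore proved that the $q$-forests and $q$-trees matrices are coefficientwise totally positive. We extend this in two directions. First we show that the matrices of Carlitz's inversion formula, which deform Gilmore's by two infinite families of indeterminates, are coefficientwise totally positive in $q$ and in all of these indeterminates. Secondly we show that the coefficient matrix of the $q$-Abel--Rothe polynomials is totally positive for all nonnegative values of its three parameters and all $q>0$. In particular the Schl\"afli--Gessel--Seo triangle is totally positive for all $a,b\geq0$, which is the pointwise form of a conjecture of Sokal. The second result rests on a criterion for total positivity that we obtain from Schubert polynomials. The coefficientwise form of Sokal's conjecture is not settled here.
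\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec.intro}

There are $\binom{n-1}{k-1}n^{n-k}$ forests of $k$ rooted trees on $n$ labelled vertices, and there are $\binom{n}{k}n^{n-k}$ rooted trees on $n+1$ labelled vertices in which exactly $k$ children of the root are smaller than the root. Write $\qn{n}\ceq1+q+\cdots+q^{n-1}$, and let $\qbin{n}{k}$ be the $q$-binomial coefficient. The two formulas then give rise to the \emph{$q$-forests matrix} and the \emph{$q$-trees matrix}
\begin{equation}
\fm(q)\ceq\left(\qbin{n-1}{k-1}(\qn{n})^{n-k}\right)_{n,k\geq0},\qquad
\tm(q)\ceq\left(\qbin{n}{k}(\qn{n})^{n-k}\right)_{n,k\geq0},
\end{equation}
where column $0$ of $\fm(q)$ is $(1,0,0,\ldots)$.

A real matrix is \emph{totally positive} if it has no negative minor. A matrix of polynomials is \emph{coefficientwise totally positive} if no minor has a negative coefficient. Our point of departure is the main result of~\cite{Gilmore}.

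\begin{theorem}[Gilmore]\label{thm.gilmore}
Both $\fm(q)$ and $\tm(q)$ are coefficientwise totally positive in $\Z[q]$.
\end{theorem}

Our first theorem allows each of the $n-k$ factors $\qn{n}$ to be deformed independently. Let $\by=(y_j)_{j\geq0}$ and $\bw=(w_j)_{j\geq0}$ be indeterminates and put
\begin{equation}
\ell_j(n)\ceq y_j+\qn{n}w_j .
\end{equation}
Define unit-lower-triangular matrices $\tm(\by,\bw,q)=(t_{n,k})_{n,k\geq0}$ and $\fm(\by,\bw,q)=(f_{n,k})_{n,k\geq0}$ by
\begin{equation}\label{eq.carlitz}
t_{n,k}\ceq\qbin{n}{k}\prod_{j=k}^{n-1}\ell_j(n),\qquad
f_{n,k}\ceq\qbin{n}{k}\,\ell_k(k)\prod_{j=k+1}^{n-1}\ell_j(n)\qquad(n>k).
\end{equation}
Up to normalisation these are the matrices that occur in Carlitz's $q$-analogue~\cite{Carlitz} of the inversion formula of Gould and Hsu~\cite{GouldHsu}, so we call them \emph{Carlitz matrices}.

\begin{theorem}\label{thm.carlitz}
The matrices $\fm(\by,\bw,q)$ and $\tm(\by,\bw,q)$ are coefficientwise totally positive in $\Z[q,y_0,y_1,\ldots,w_0,w_1,\ldots]$.
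\end{theorem}

Theorem~\ref{thm.gilmore} is the case $y_j=0$, $w_j=1$. Taking $y_j=x$ and $w_j=1$ shows that the matrix with entries
\[
\qbin{n}{k}(x+\qn{k})(x+\qn{n})^{n-k-1}
\]
is coefficientwise totally positive jointly in $x$ and $q$; at $q=1$ this is a theorem of Sokal~\cite[Theorem~1.2(a)]{Sokal}. Since $\qn{n+s}=\qn{s}+q^s\qn{n}$, the theorem also covers the entries $\qbin{n}{k}\prod_{j=k}^{n-1}\qn{n+s_j}$ for any sequence of nonnegative integers $s_j$ whatsoever.

Other multivariate versions of the forests and trees matrices are known to be coefficientwise totally positive. Sokal~\cite{Sokal} and Chen and Sokal~\cite{ChenSokal} weight trees by their proper and improper edges, and Gilmore~\cite[Section~6]{Gilmore} defines a matrix in eight indeterminates by means of a planar network. These deformations are different from~\eqref{eq.carlitz}.

Our second theorem deforms the rows instead. The row-generating polynomials of $\fm(1)$ are the Abel polynomials $x(x+n)^{n-1}$. They are the case $a=b=1$ of the \emph{Schl\"afli--Gessel--Seo polynomials}
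\begin{equation}\label{eq.sgs}
P_0\ceq1,\qquad P_n(x;a,b)\ceq x\prod_{i=1}^{n-1}\bigl(x+ia+(n-i)b\bigr),
\end{equation}
which count forests by ascents and descents~\cite{GesselSeo}. Sokal~\cite[Section~6]{Sokal} conjectured that both the coefficient triangle and the Hankel matrix of these polynomials are coefficientwise totally positive. For the Hankel matrix, Zhu~\cite{Zhu} has recently obtained a result in which the shape parameters are held fixed. For the triangle, the cases $a=b$ (forests) and $ab=0$ (Stirling cycle numbers) are known, but we are not aware of a proof for general $a,b\geq 0$, even when these are fixed real numbers.

We treat the triangle together with its $q$-analogue. Let $\pmx(y,a,b,q)$ be the matrix whose $(n,k)$-entry is the coefficient of $x^k$ in
\begin{equation}\label{eq.qsgs}
P_0\ceq1,\qquad P_n(x;y,a,b,q)\ceq x\prod_{i=1}^{n-1}\bigl(q^ix+y+\qn{i}a+q^i\qn{n-i}b\bigr).
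\end{equation}
By the $q$-binomial theorem, $\pmx(0,1,1,q)$ is $\fm(q)$ with column $k$ multiplied by $q^{k(k-1)/2}$.

\begin{theorem}\label{thm.rothe}
Let $y,a,b\geq0$ and $q>0$ be real numbers with
\begin{equation}\label{eq.hyp}
a\geq\min\{b,\,(q-1)y\}.
\end{equation}
Then $\pmx(y,a,b,q)$ is totally positive.
\end{theorem}

Condition~\eqref{eq.hyp} is automatic when $y=0$, when $q\leq1$, and when $a\geq b$. This is enough to cover the two classical families in full.

\begin{corollary}\label{cor.rothe}\leavevmode
\begin{enumerate}[(i)]
\item For real $a$ and $b$, the coefficient matrix of the polynomials~\eqref{eq.sgs} is totally positive if and only if $a\geq0$ and $b\geq0$.
\item For all $y,h,w\geq0$ and $q>0$, the coefficient matrix of the $q$-Abel--Rothe polynomials
\[
a_0\ceq1,\qquad a_n\ceq(x+y)\prod_{i=1}^{n-1}\bigl(q^ix+y+\qn{i}h+\qn{n}w\bigr)
\]
is totally positive.
\end{enumerate}
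\end{corollary}

The polynomials in (ii) are those of Johnson~\cite{Johnson}; in~\cite[Section~6.1]{Gilmore} they are called the general Abel polynomials. The case $y=h=0$ of (ii) is Gilmore's pointwise theorem. Bidiagonal factorisations for the $q$-Abel basis with real parameters were later given by Khiar, Mainar, Royo-Amondarain and Rubio~\cite{KMRR}.

The two theorems need different methods. Theorem~\ref{thm.carlitz} comes from a planar network of the same shape as Gilmore's. The extra indeterminates actually shorten the argument, because deleting one layer of the network leaves another Carlitz matrix. For Theorem~\ref{thm.rothe} we know of no such network. We pass instead to the inverse matrix, whose columns have rational generating functions, and prove that products of these functions expand positively in Schubert polynomials.

Section~\ref{sec.prelim} collects the facts that we use. In Section~\ref{sec.coeff} we prove Theorem~\ref{thm.carlitz} and show that it is sharp. Section~\ref{sec.criterion} contains a general criterion for total positivity, which is applied in Section~\ref{sec.pointwise} to prove Theorem~\ref{thm.rothe}. Section~\ref{sec.further} describes what remains open.

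\section{Preliminaries}\label{sec.prelim}

\subsection{Total positivity and matrix factorisations}\label{subsec.tp}

Rows and columns are indexed by $\N=\{0,1,2,\ldots\}$. For a sequence $\bu=(u_k)_{k\geq0}$, let $L(\bu)$ be the lower-bidiagonal matrix with $1$ on the diagonal and $(k+1,k)$-entry $u_k$. Let $T(\bu)\ceq L(-\bu)^{-1}$, so that $T(\bu)$ has $(n,k)$-entry $u_k\cdots u_{n-1}$ for $n\geq k$. Let $B_c\ceq\bigl(\binom nk c^{n-k}\bigr)_{n,k\geq0}$. All three are path matrices of planar networks, and by the Lindstr\"om--Gessel--Viennot lemma they are coefficientwise totally positive in $\bu$ and $c$; see~\cite{Brenti} or~\cite[Section~2]{Gilmore}.

By the Cauchy--Binet formula, products of lower-triangular (coefficientwise) totally positive matrices are again so. If $M$ has either property then so does the block-diagonal matrix $I_i\oplus M$, where $I_i$ is the identity matrix of size $i$. Finally, put $J\ceq\diag((-1)^n)_{n\geq0}$. Jacobi's formula for the minors of an inverse, applied to leading principal submatrices, gives the following; see~\cite[Chapter~1]{Pinkus}.

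\begin{lemma}\label{lem.inverse}
If $M$ is unit-lower-triangular and totally positive, then so is $JM^{-1}J$.
\end{lemma}

\subsection{Divided differences and Schubert polynomials}\label{subsec.schubert}

Let $s_i$ act on $\R[z_1,z_2,\ldots]$ by exchanging $z_i$ and $z_{i+1}$, and let
\[
\partial_if\ceq\frac{f-s_if}{z_i-z_{i+1}},\qquad\text{so that}\qquad\partial_i(fg)=(\partial_if)g+(s_if)(\partial_ig).
\]
The Schubert polynomials of Lascoux and Sch\"utzenberger form a basis of this ring. We call $f$ \emph{Schubert-positive} if its coefficients in this basis are nonnegative. Only the following standard facts are needed; see~\cite{Macdonald,Manivel}.

\begin{enumerate}[(S1)]
\item The operator $\partial_{i_d}\cdots\partial_{i_1}$ is zero unless $(i_1,\ldots,i_d)$ is a reduced word, and then it depends only on the permutation that the word represents. The constant terms of the polynomials $\partial_{i_d}\cdots\partial_{i_1}f$, taken over all reduced words, are the Schubert coefficients of $f$. Hence $f$ is Schubert-positive if and only if these constant terms are nonnegative for all words, and each $\partial_i$ preserves Schubert-positivity.
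\item Multiplication by $z_1z_2\cdots z_r$ preserves Schubert-positivity. This is a case of the Pieri rule~\cite{Sottile}.
\item Every Schur polynomial $s_\lambda(z_1,\ldots,z_m)$ is a Schubert polynomial. Hence a Schubert-positive symmetric polynomial in $z_1,\ldots,z_m$ has nonnegative coefficients in the Schur basis.
\item The operator belonging to the longest permutation of $\{1,\ldots,m\}$ sends a product $c_1(z_1)\cdots c_m(z_m)$ to $\det(c_j(z_i))_{1\leq i,j\leq m}\big/\prod_{i<j}(z_i-z_j)$.
\end{enumerate}

\section{Coefficientwise total positivity of the Carlitz matrices}\label{sec.coeff}

\subsection{Two identities}

Define sequences $\bsig$, $\btau$, $\by'$, $\bw'$ by
\begin{equation}\label{eq.shift}
\sigma_k\ceq q^ky_k,\qquad\tau_k\ceq q^k\qn{k+1}w_k,\qquad y'_k\ceq y_{k+1}+w_{k+1},\qquad w'_k\ceq qw_{k+1}.
\end{equation}

\begin{lemma}\label{lem.identities}
We have
\begin{align}
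\tm(\by,\bw,q)&=\fm(\by,\bw,q)\,T(\btau),\label{eq.TF}\\
\fm(\by,\bw,q)&=\bigl(I_1\oplus\tm(\by',\bw',q)\bigr)\,L(\bsig).\label{eq.FT}
\end{align}
\end{lemma}

Identity~\eqref{eq.TF} extends the relation between $\tm(q)$ and $\fm(q)$ found in~\cite[Section~3.3]{Gilmore}.

\begin{proof}
All the matrices are unit-lower-triangular, so we need only compare $(n,k)$-entries with $n>k$. Put $\Pi\ceq\prod_{j=k+1}^{n-1}\ell_j(n)$.

Identity~\eqref{eq.TF} says that $\fm=\tm L(-\btau)$. Using $\qn{k+1}\qbin{n}{k+1}=\qn{n-k}\qbin nk$ and $\qn n-q^k\qn{n-k}=\qn k$, we find
\[
t_{n,k}-\tau_kt_{n,k+1}=\qbin nk\bigl(\ell_k(n)-q^k\qn{n-k}w_k\bigr)\Pi=\qbin nk\ell_k(k)\,\Pi=f_{n,k}.
\]

For~\eqref{eq.FT}, note that $y'_j+\qn{n-1}w'_j=\ell_{j+1}(n)$. The $(n,k)$-entry of the right-hand side is therefore
\[
\left(\qbin{n-1}{k-1}\ell_k(n)+q^ky_k\qbin{n-1}{k}\right)\Pi,
\]
where the first term is absent if $k=0$. Inside the bracket, the coefficient of $y_k$ is $\qbin nk$ by the $q$-Pascal rule, and the coefficient of $w_k$ is $\qn n\qbin{n-1}{k-1}=\qn k\qbin nk$. So the entry equals $f_{n,k}$.
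\end{proof}

\subsection{The planar network}

\begin{proof}[Proof of Theorem~\ref{thm.carlitz}]
We show by induction on $K$ that the leading $K\times K$ blocks of both matrices are coefficientwise totally positive. This is clear for $K=1$. The substitution $(\by,\bw)\mapsto(\by',\bw')$ preserves nonnegativity of coefficients, so the statement for $K$ also holds for $\tm(\by',\bw',q)$. Leading blocks of lower-triangular matrices multiply. Hence~\eqref{eq.FT} gives the statement for the block of size $K+1$ in $\fm(\by,\bw,q)$, and then~\eqref{eq.TF} gives it for the same block in $\tm(\by,\bw,q)$.
\end{proof}

Iterating Lemma~\ref{lem.identities} makes the network explicit.

\begin{corollary}\label{cor.network}
We have $\tm(\by,\bw,q)=\cdots C_2C_1C_0$, where $C_i\ceq I_i\oplus L(\bsig^{(i)})T(\btau^{(i)})$ and
\[
\sigma^{(i)}_n\ceq q^n\bigl(y_{n+i}+\qn iw_{n+i}\bigr),\qquad\tau^{(i)}_n\ceq q^{n+i}\qn{n+1}w_{n+i}.
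\]
\end{corollary}

When $y_j=1$ and $w_j=q$, this becomes the network of~\cite[Section~5]{Gilmore} after replacing $q$ by $1/q$ and rescaling rows and columns.

\subsection{The exact range of real parameters}

For real parameters, the Carlitz matrices are close relatives of Cauchy--Vandermonde matrices, whose total positivity is well understood~\cite{MartinezPena}. We record the precise condition, since it shows that Theorem~\ref{thm.carlitz} misses no nondegenerate real case, apart from the symmetry $q\mapsto1/q$.

\begin{proposition}\label{prop.sharp}
Let $q>0$, and let $\by,\bw$ be real sequences such that $\ell_j(n)\neq0$ for all $j,n\geq0$. Then $\tm(\by,\bw,q)$ is totally positive if and only if $\ell_j(n)>0$ for all $j,n\geq0$.
\end{proposition}

\begin{proof}
Suppose that every $\ell_j(n)$ is positive. Then $y_j>0$. If $q\geq1$, letting $n\to\infty$ gives $w_j\geq0$, and Theorem~\ref{thm.carlitz} applies. If $q<1$, the same limit gives $v_j\ceq q^{-1}(w_j+(1-q)y_j)\geq0$. Since $\ell_j(n)=q^n(y_j+[n]_{1/q}v_j)$, the entry $t_{n,k}$ is $q^{n^2-k^2}$ times the corresponding entry of $\tm(\by,\mathbf v,1/q)$, and Theorem~\ref{thm.carlitz} applies again.

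Conversely, suppose that $\tm=\tm(\by,\bw,q)$ is totally positive. Positivity of $t_{n,n-1},\ldots,t_{n,0}$ gives $\ell_j(n)>0$ for $j<n$. By Lemma~\ref{lem.identities}, column $0$ of $\tm^{-1}$ is column $0$ of $L(-\btau)T(-\bsig)$, so for $m\geq1$
\[
(-1)^m(\tm^{-1})_{m,0}=\sigma_0\cdots\sigma_{m-2}(\sigma_{m-1}+\tau_{m-1})=q^{\binom m2}\,y_0\cdots y_{m-2}\,\ell_{m-1}(m).
\]
This is nonnegative by Lemma~\ref{lem.inverse}, so $\ell_j(0)=y_j>0$ for every $j$. Now delete the first $k$ rows and columns of $\tm$. Up to positive scalings of rows and columns, the result is the Carlitz matrix with parameters $(\ell_{j+k}(k))_{j\geq0}$ and $(q^kw_{j+k})_{j\geq0}$. The same argument then gives $\ell_j(k)>0$ for all $j\geq k$.
\end{proof}

\section{A criterion for total positivity}\label{sec.criterion}

\subsection{An operator that preserves Schubert-positivity}

For a finitely supported real sequence $N=(N_1,N_2,\ldots)$, define operators on $\R[z_1,z_2,\ldots]$ by
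\begin{equation}
D\ceq\sum_jz_j^2\frac{\partial}{\partial z_j},\qquad X_N\ceq D+\sum_jN_jz_j .
\end{equation}

\begin{lemma}\label{lem.key}
Suppose that $N_j=0$ for $j>r$, and that
\begin{equation}\label{eq.gaps}
N_p\geq r-p\quad(1\leq p\leq r),\qquad N_p-N_{p'}\geq p'-p-1\quad(1\leq p<p'\leq r).
\end{equation}
If $f\in\R[z_1,\ldots,z_r]$ is Schubert-positive, then $X_Nf$ lies in $\R[z_1,\ldots,z_r]$ and is Schubert-positive.
\end{lemma}

Results of this kind begin with Hamaker, Pechenik, Speyer and Weigandt~\cite{HPSW}, who treated the operator $\sum_j\partial/\partial z_j$ by commuting it with divided differences. Positive expansions for operators of the form $\sum_jN_jz_j-D$, written in terms of padded Schubert polynomials, are due to Gaetz and Gao~\cite{GaetzGao} and to Gaetz and Tung~\cite{GaetzTung}; see also~\cite{Dennin}. We need the opposite sign of $D$, and we give a direct proof.

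\begin{proof}
Clearly $X_Nf$ involves only $z_1,\ldots,z_r$. The derivation $D$ commutes with $s_i$ and satisfies $D(z_i-z_{i+1})=(z_i+z_{i+1})(z_i-z_{i+1})$. It follows that $\partial_iD=(D+z_i+z_{i+1})\partial_i$. Together with the product rule for $\partial_i$ this gives, for every finitely supported sequence $M$,
\begin{equation}\label{eq.commute}
\partial_iX_M=X_{M'}\,\partial_i+(M_i-M_{i+1}),
\end{equation}
where $M'_i=M_{i+1}+1$, $M'_{i+1}=M_i+1$, and $M'_j=M_j$ otherwise.

Let $(i_1,\ldots,i_d)$ be a reduced word. By (S1) we must show that $\partial_{i_d}\cdots\partial_{i_1}X_Nf$ has nonnegative constant term. Draw the wiring diagram of the word: wire $p$ starts in position $p$, and at step $s$ the wires in positions $i_s$ and $i_s+1$ cross. Since the word is reduced, no two wires cross twice.

Suppose first that two wires with labels greater than $r$ cross. Then wires $e$ and $e+1$ cross for some $e>r$, so the same permutation has a reduced word with $i_1=e$. As $\partial_eX_Nf=0$, the constant term is zero. We may therefore assume that wires with labels greater than $r$ never cross one another.

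Move $X_N$ to the left by $d$ applications of~\eqref{eq.commute}. This gives
\begin{equation}\label{eq.expand}
\partial_{i_d}\cdots\partial_{i_1}X_Nf=X_{\widetilde N}\,\partial_{i_d}\cdots\partial_{i_1}f+\sum_{s=1}^dc_s\,\partial_{i_d}\cdots\widehat{\partial_{i_s}}\cdots\partial_{i_1}f
\end{equation}
for some sequence $\widetilde N$ and real numbers $c_s$, where the hat marks an omitted factor. The first term on the right has constant term zero. By (S1) it is therefore enough to prove that every $c_s$ is nonnegative.

The rule $M\mapsto M'$ says that each wire carries a weight, equal to $N_p$ at the start for wire $p$, and that a crossing adds $1$ to the weights of both wires involved. Let $p<p'$ be the wires that cross at step $s$. Just before this step, $p$ is in position $i_s$ and $p'$ is in position $i_s+1$. If they have so far taken part in $\chi_p$ and $\chi_{p'}$ crossings respectively, then
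\[
c_s=N_p-N_{p'}+\chi_p-\chi_{p'}.
\]
At this moment every other wire $e$ lies either to the left of both or to the right of both. So if $e<p$ or $e>p'$, then $e$ has crossed both of them or neither, and contributes nothing to $\chi_p-\chi_{p'}$. Consequently
\[
c_s\;\geq\;N_p-N_{p'}-\#\{e:\ p<e<p',\ e\text{ has crossed }p'\}.
\]
If $p'\leq r$, the set has at most $p'-p-1$ elements. If $p'>r$, then $N_{p'}=0$, and our assumption forces $p\leq r$ and $e\leq r$ for every $e$ in the set, so the set has at most $r-p$ elements. In both cases $c_s\geq0$ by~\eqref{eq.gaps}.
\end{proof}

\subsection{Matrices whose columns have moving poles}

Call a sequence $(N_k)_{k\geq0}$ of nonnegative real numbers \emph{admissible} if $N_{k+1}\geq N_k+1$ whenever $N_k>0$.

\begin{theorem}\label{thm.criterion}
Let $N^{(1)},\ldots,N^{(L)}$ be admissible sequences such that $N^{(s+1)}_k>0$ implies $N^{(s)}_k>0$. Let $\delta_1,\ldots,\delta_L$ be indeterminates, and put $\theta_0\ceq0$ and $\theta_s\ceq\delta_1+\cdots+\delta_s$. Then the matrix $(m_{n,k})_{n,k\geq0}$ defined by
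\begin{equation}\label{eq.columns}
\sum_{n\geq0}m_{n,k}z^n=z^k\prod_{s=1}^L\left(\frac{1-\theta_{s-1}z}{1-\theta_sz}\right)^{N^{(s)}_k}
\end{equation}
is coefficientwise totally positive in $\delta_1,\ldots,\delta_L$.
\end{theorem}

\begin{proof}
Fix columns $k_1>\cdots>k_m$. Let $c_k(z)$ denote the series~\eqref{eq.columns}, and write
\[
c_{k_1}(z_1)\cdots c_{k_m}(z_m)=z_1^{k_1}\cdots z_m^{k_m}\,G.
\]
Let $Y_s$ be the operator $X_N$ for $N=(N^{(s)}_{k_1},\ldots,N^{(s)}_{k_m},0,0,\ldots)$. We claim that
\begin{equation}\label{eq.ordered}
G=e^{\delta_1Y_1}e^{\delta_2Y_2}\cdots e^{\delta_LY_L}\,1
\end{equation}
as formal power series in $\delta_1,\ldots,\delta_L$. Indeed, the binomial series shows, first for monomials $f$ and then in general, that
\[
e^{\delta X_N}f=\prod_j(1-\delta z_j)^{-N_j}\cdot f\!\left(\frac{z_1}{1-\delta z_1},\frac{z_2}{1-\delta z_2},\ldots\right).
\]
The substitution $z\mapsto z/(1-\delta z)$ turns $(1-\theta z)/(1-\theta'z)$ into the same expression with $\delta$ added to both $\theta$ and $\theta'$. So~\eqref{eq.ordered} follows by induction on $L$.

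Let $r_s$ be the number of indices $j$ with $N^{(s)}_{k_j}>0$. By admissibility these indices are $1,\ldots,r_s$, and the coefficients of $Y_s$ satisfy~\eqref{eq.gaps} with $r=r_s$. Moreover $r_1\geq\cdots\geq r_L$ by hypothesis. By~\eqref{eq.ordered}, the coefficient of $\delta_1^{e_1}\cdots\delta_L^{e_L}$ in $G$ is a positive multiple of $Y_1^{e_1}\cdots Y_L^{e_L}\,1$. Applying Lemma~\ref{lem.key} repeatedly, starting from the right, shows that this polynomial is Schubert-positive.

The monomial $z_1^{k_1}\cdots z_m^{k_m}$ is a product of monomials of the form $z_1\cdots z_r$. By (S2), (S1) and (S4), the coefficient of each monomial in $\delta_1,\ldots,\delta_L$ in
\[
\frac{\det(c_{k_j}(z_i))_{1\leq i,j\leq m}}{\prod_{i<j}(z_i-z_j)}
\]
is therefore Schubert-positive. By (S3) it is a nonnegative combination of Schur polynomials. On the other hand, by the Cauchy--Binet formula this quotient equals
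\[
\sum_{n_1>\cdots>n_m\geq0}\det(m_{n_i,k_j})_{1\leq i,j\leq m}\;s_{(n_1-m+1,\,n_2-m+2,\,\ldots,\,n_m)}(z_1,\ldots,z_m).
\]
Hence every minor with columns $k_1,\ldots,k_m$ has nonnegative coefficients.
\end{proof}

For an array $\nu=(\nu(i,j))_{i,j\geq0}$ of real numbers, define a unit-lower-triangular matrix $\sm(\nu)=(S_{n,k})_{n,k\geq0}$ by
\begin{equation}\label{eq.S}
\sum_{n\geq0}S_{n,k}z^n=\frac{z^k\,(1-\nu(0,0)z)}{\prod_{i+j=k+1}(1-\nu(i,j)z)} .
\end{equation}

\begin{corollary}\label{cor.array}
If $\nu$ is nonnegative and weakly increasing in each index, then $\sm(\nu)$ is totally positive.
\end{corollary}

\begin{proof}
Fix $K$. Let $\theta_1<\cdots<\theta_L$ be the positive values taken by $\nu(i,j)$ for $i+j\leq K$, and let $\theta_0=0$. For $1\leq s\leq L$ and $k\geq0$ put
\[
N^{(s)}_k\ceq\begin{cases}k+1&\text{if }\theta_s\leq\nu(0,0),\\ \#\{(i,j):\ i+j=k+1,\ \nu(i,j)\geq\theta_s\}&\text{if }\theta_s>\nu(0,0).\end{cases}
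\]
In the first case all $k+2$ points of the antidiagonal $i+j=k+1$ have $\nu(i,j)\geq\theta_s$. So in both cases $N^{(s)}_k$ is the number of factors $1-\alpha z$ with $\alpha\geq\theta_s$ in the denominator of~\eqref{eq.S}, minus the number of such factors in the numerator. Since
\[
\frac1{1-\theta_uz}=\prod_{s=1}^u\frac{1-\theta_{s-1}z}{1-\theta_sz},
\]
the series~\eqref{eq.columns} and~\eqref{eq.S} agree for $k<K$.

It is clear that $N^{(s+1)}_k>0$ implies $N^{(s)}_k>0$, and that $N^{(s)}$ is admissible in the first case. In the second case, suppose that $N^{(s)}_k>0$. For each point $(i,j)$ counted by $N^{(s)}_k$, the point $(i,j+1)$ is counted by $N^{(s)}_{k+1}$. For the counted point with largest $i$, so is $(i+1,j)$. These points are distinct, so $N^{(s)}_{k+1}\geq N^{(s)}_k+1$. Theorem~\ref{thm.criterion} with $\delta_s=\theta_s-\theta_{s-1}$ now shows that all minors in the first $K$ columns of $\sm(\nu)$ are nonnegative, and $K$ was arbitrary.
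\end{proof}

If $\nu(i,j)$ depends on $i$ alone, then each column of $\sm(\nu)$ keeps the poles of the previous one, and one obtains the familiar matrices of complete homogeneous symmetric polynomials~\cite{Brenti}. Corollary~\ref{cor.array} allows all the poles to move from one column to the next.

\section{Pointwise total positivity of the Abel--Rothe matrices}\label{sec.pointwise}

\subsection{The inverse matrix}

Let $y,a,b$ be real and let $q>0$. Put
\begin{equation}\label{eq.nu}
\nu(i,j)\ceq q^{-i}\bigl(y+\qn ia\bigr)+\qn jb,\qquad Q_n(x)\ceq\prod_{i=1}^n\bigl(x+\nu(i,n+1-i)\bigr),
\end{equation}
and let $\qm=(Q_{n,k})_{n,k\geq0}$ be the coefficient matrix of the polynomials $Q_n$. Comparing with~\eqref{eq.qsgs}, we see that
\begin{equation}\label{eq.PQ}
P_{n+1}(x;y,a,b,q)=q^{\binom{n+1}2}\,x\,Q_n(x).
\end{equation}
So $\pmx(y,a,b,q)$ is totally positive as soon as $\qm$ is. When $q\neq1$, the identity $\qn{i+j}=\qn i+q^i\qn j$ lets us rewrite $\nu$ as
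\begin{equation}\label{eq.lambda}
\nu(i,j)=c+q^{-i}\lambda_{i+j},\qquad\text{where}\quad c\ceq\frac{a-b}{q-1},\quad\lambda_m\ceq y-c+\qn mb.
\end{equation}

The following is an inverse relation of Abel--Rothe type (compare~\cite{Carlitz,Johnson}). We prove it in the form that we need.

\begin{proposition}\label{prop.inverse}
For the array~\eqref{eq.nu} we have $\qm=J\,\sm(\nu)^{-1}J$.
\end{proposition}

\begin{proof}
The entries of both sides are continuous in $q$, so we may assume that $q\neq1$. For a rational function $R$, let $\res R$ be the coefficient of $x^{-1}$ in its Laurent expansion at infinity. This is the sum of the residues of $R$ at its finite poles, so it is unchanged by a translation of $x$. For $n,k\geq1$ put
\[
p_n(x)\ceq(x-y)\prod_{i=1}^{n-1}\bigl(x-\nu(i,n-i)\bigr),\qquad\omega_k(x)\ceq\prod_{i=0}^k\bigl(x-\nu(i,k-i)\bigr).
\]
Since $\nu(0,0)=y$, setting $z=1/x$ in~\eqref{eq.S} gives $S_{j,k}=\res\bigl(x^j(x-y)/\omega_{k+1}\bigr)$. Also $p_{n+1}=(x-y)\sum_j(-1)^{n-j}Q_{n,j}x^j$. Hence the $(n,k)$-entry of $(J\qm J)\,\sm(\nu)$ is $\res(p_{n+1}/\omega_{k+1})$, and it remains to show that
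\begin{equation}\label{eq.biorth}
\res(p_n/\omega_k)=\begin{cases}1&\text{if }n=k,\\0&\text{if }n\neq k,\end{cases}\qquad(n,k\geq1).
\end{equation}
For $k\geq n$ this follows by comparing degrees and leading coefficients.

Let $d\ceq n-k>0$. We work in the variable $\xi\ceq x-c$, in which, by~\eqref{eq.lambda},
\[
p_n=(\xi-\lambda_0)\,\Pi,\qquad\Pi\ceq\prod_{i=1}^{n-1}(\xi-q^{-i}\lambda_n),\qquad\omega_k=\prod_{i=0}^k(\xi-q^{-i}\lambda_k).
\]
Consider the rational function
\[
\Phi(\xi)\ceq\prod_{i=1}^n(\xi-q^{-i}\lambda_n)\Big/\prod_{i=1}^k(\xi-q^{-i}\lambda_k).
\]
Shifting the indices in $\Phi(\xi/q)$, we obtain
\[
q^d\bigl(\Phi(\xi)-\Phi(\xi/q)\bigr)=\frac{\Pi}{\omega_k}\Bigl(q^d(\xi-q^{-n}\lambda_n)(\xi-\lambda_k)-(\xi-\lambda_n)(\xi-q^{-k}\lambda_k)\Bigr).
\]
The quadratic in brackets has leading coefficient $q^d-1$ and constant term $0$. Its coefficient of $-\xi$ is
\[
q^{-k}(\lambda_n-\lambda_k)+(q^d\lambda_k-\lambda_n)=\qn db+\bigl((q^d-1)\lambda_0-\qn db\bigr)=(q^d-1)\lambda_0 .
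\]
Therefore
\[
q^d\bigl(\Phi(\xi)-\Phi(\xi/q)\bigr)=(q^d-1)\,\xi\,\frac{p_n}{\omega_k}.
\]
The Laurent expansion of the left-hand side at infinity has constant term zero. Since $q^d\neq1$, this proves~\eqref{eq.biorth}.
\end{proof}

\subsection{Proofs of the pointwise results}

\begin{proof}[Proof of Theorem~\ref{thm.rothe}]
By~\eqref{eq.PQ} it suffices to show that $\qm$ is totally positive. There are two cases.

\emph{Case 1: $a\geq(q-1)y$.} The array $\nu$ is nonnegative, and
\[
\nu(i,j+1)-\nu(i,j)=q^jb\geq0,\qquad\nu(i+1,j)-\nu(i,j)=q^{-i-1}\bigl(a-(q-1)y\bigr)\geq0.
\]
So $\sm(\nu)$ is totally positive by Corollary~\ref{cor.array}. Then $\qm$ is totally positive by Proposition~\ref{prop.inverse} and Lemma~\ref{lem.inverse}.

\emph{Case 2: $a<(q-1)y$.} Then $q>1$, and~\eqref{eq.hyp} gives $a\geq b$. Hence the constant $c$ in~\eqref{eq.lambda} satisfies $0\leq c\leq y$. By~\eqref{eq.lambda} and the $q$-binomial theorem,
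\[
q^{\binom{n+1}2}Q_n(x)=\prod_{i=1}^n\bigl(q^i(x+c)+\lambda_{n+1}\bigr)=\sum_{k=0}^n\qbin nk\lambda_{n+1}^{n-k}\,q^{\binom{k+1}2}(x+c)^k .
\]
Now $\lambda_{n+1}=(y-c+b)+\qn n\,qb$. With the nonnegative constant sequences $y_j=y-c+b$ and $w_j=qb$, and with $E\ceq\diag\bigl(q^{\binom{n+1}2}\bigr)_{n\geq0}$, the last display reads
\[
\qm=E^{-1}\,\tm(\by,\bw,q)\,E\,B_c .
\]
Each factor is totally positive, the second by Theorem~\ref{thm.carlitz}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.rothe}]
(i) If $a,b\geq0$, apply Theorem~\ref{thm.rothe} with $y=0$ and $q=1$. If $a<0$ or $b<0$, then for large $n$ one of the numbers $(n-1)a+b$ and $a+(n-1)b$ is negative. The monic polynomial $P_n(x;a,b)$ then has a positive root, and hence a negative coefficient.

(ii) Put $a=h+w$ and $b=w$. Then $\qn ia+q^i\qn{n-i}b=\qn ih+\qn nw$, and $a\geq b$, so Theorem~\ref{thm.rothe} applies. For $n\geq1$ we have $a_n=P_n+yP_n/x$. Thus the coefficient matrix of the $a_n$ is $(I_1\oplus\pmx')L(y,y,\ldots)$, where $\pmx'$ is $\pmx(y,a,b,q)$ with its first row and column deleted. This product is totally positive.
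\end{proof}

\section{Further comments and some open problems}\label{sec.further}

\subsection{Coefficientwise positivity of the Abel--Rothe matrices}

The natural common strengthening of Theorems~\ref{thm.gilmore} and~\ref{thm.rothe} is the following. For $y=0$ and $q=1$ it is Sokal's conjecture on the triangle. We have neither proved nor disproved it.

\begin{problem}\label{prob.coeff}
Is $\pmx(y,a,b,q)$ coefficientwise totally positive jointly in $y,a,b,q$?
\end{problem}

The answer is yes on the diagonal $a=b$. There the $(n+1,k+1)$-entry of $\pmx(y,b,b,q)$ is
\[
q^{\binom{k+1}2}\qbin nk\bigl(y+b+\qn n\,qb\bigr)^{n-k},
\]
so Theorem~\ref{thm.carlitz} gives coefficientwise total positivity in $y,b,q$.

Off the diagonal, Theorem~\ref{thm.criterion} is still a coefficientwise statement, but its indeterminates are the gaps between the numbers $\nu(i,j)$ once these have been sorted. For $y=0$ and $q=1$ the numbers are $ia+jb$, and their order depends on the ratio $a/b$. This is the one step of Case~1 that uses real values of the parameters. A version of Theorem~\ref{thm.criterion} for partially ordered poles would remove it. In particular, by Proposition~\ref{prop.inverse}, a positive answer to the next question would settle Problem~\ref{prob.coeff} for $y=0$.

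\begin{problem}
Let $\nu(i,j)=\alpha_1+\cdots+\alpha_i+\beta_1+\cdots+\beta_j$. Is $\sm(\nu)$ coefficientwise totally positive in the indeterminates $\alpha_1,\alpha_2,\ldots$ and $\beta_1,\beta_2,\ldots$?
\end{problem}

Corollary~\ref{cor.array} shows that this matrix is totally positive for all nonnegative values of the indeterminates.

\subsection{The remaining real parameters}

Theorem~\ref{thm.rothe} omits the region where $q>1$ and $0\leq a<\min\{b,(q-1)y\}$. This region does not meet either family in Corollary~\ref{cor.rothe}. In it the array $\nu$ decreases in its first index and the constant $c$ is negative, so neither case of our proof applies.

\begin{problem}
Can the hypothesis~\eqref{eq.hyp} be removed from Theorem~\ref{thm.rothe}?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Brenti}
F.~Brenti, \emph{Combinatorics and total positivity}, J.~Combin.~Theory Ser.~A \textbf{71} (1995), 175--218.

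\bibitem{Carlitz}
L.~Carlitz, \emph{Some inverse relations}, Duke Math.~J. \textbf{40} (1973), 893--901.

\bibitem{ChenSokal}
X.~Chen and A.~D. Sokal, \emph{Total positivity of some polynomial matrices that enumerate labeled trees and forests. II. Rooted labeled trees and partial functional digraphs}, arXiv:2302.03999.

\bibitem{Dennin}
H.~Dennin, \emph{Derivatives of padded Schubert polynomials through pipe dreams}, arXiv:2508.11879.

\bibitem{GaetzGao}
C.~Gaetz and Y.~Gao, \emph{A combinatorial duality between the weak and strong Bruhat orders}, arXiv:1812.05126.

\bibitem{GaetzTung}
C.~Gaetz and K.~Tung, \emph{The Sperner property for $132$-avoiding intervals in the weak order}, Bull.~Lond.~Math.~Soc. \textbf{53} (2021).

\bibitem{GesselSeo}
I.~M. Gessel and S.~Seo, \emph{A refinement of Cayley's formula for trees}, Electron.~J.~Combin. \textbf{11}(2) (2006), \#R27.

\bibitem{Gilmore}
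T.~Gilmore, \emph{Trees, forests, and total positivity: I. $q$-trees and $q$-forests matrices}, Electron.~J.~Combin. \textbf{28}(3) (2021), \#P3.54; arXiv:2106.00656.

\bibitem{GouldHsu}
H.~W. Gould and L.~C. Hsu, \emph{Some new inverse series relations}, Duke Math.~J. \textbf{40} (1973), 885--891.

\bibitem{HPSW}
Z.~Hamaker, O.~Pechenik, D.~E. Speyer and A.~Weigandt, \emph{Derivatives of Schubert polynomials and proof of a determinant conjecture of Stanley}, Algebr.~Comb. \textbf{3} (2020), 301--307.

\bibitem{Johnson}
W.~P. Johnson, \emph{$q$-extensions of identities of Abel--Rothe type}, Discrete Math. \textbf{159} (1996), 161--177.

\bibitem{KMRR}
Y.~Khiar, E.~Mainar, E.~Royo-Amondarain and B.~Rubio, \emph{Total positivity and accurate computations related to $q$-Abel polynomials}, J.~Sci.~Comput. \textbf{101} (2024), article 56.

\bibitem{Macdonald}
I.~G. Macdonald, \emph{Notes on Schubert Polynomials}, Publications du LaCIM, vol.~6, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

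\bibitem{Manivel}
L.~Manivel, \emph{Symmetric Functions, Schubert Polynomials and Degeneracy Loci}, American Mathematical Society, Providence RI, 2001.

\bibitem{MartinezPena}
J.~J. Mart\'inez and J.~M. Pe\~na, \emph{Factorizations of Cauchy--Vandermonde matrices}, Linear Algebra Appl. \textbf{284} (1998), 229--237.

\bibitem{Pinkus}
A.~Pinkus, \emph{Totally Positive Matrices}, Cambridge University Press, Cambridge, 2010.

\bibitem{Sokal}
A.~D. Sokal, \emph{Total positivity of some polynomial matrices that enumerate labeled trees and forests I: forests of rooted labeled trees}, Monatsh.~Math. \textbf{200} (2023), 389--452; arXiv:2105.05583.

\bibitem{Sottile}
F.~Sottile, \emph{Pieri's formula for flag manifolds and Schubert polynomials}, Ann.~Inst.~Fourier \textbf{46} (1996), 89--110.

\bibitem{Zhu}
B.-X. Zhu, \emph{Coefficientwise Hankel-total positivity from a universal cumulant lifting}, arXiv:2611.01172.

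\end{thebibliography}
\end{document}
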